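\documentclass[aps,prl,twocolumn]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}

\begin{document}

\title{On the Law of Entropy Increase: optimal bounds and inverted populations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quantum volume entropy is known to increase when the initial populations are decreasing. We bound this increase from below, with optimal constants, for any finite system and any process. We also prove that an isotropic oscillator of any dimension, under any quadratic driving, obeys the Law of Entropy Increase from every stationary state, however its populations are ordered.
\end{abstract}
\maketitle

In the reply \cite{Reply} to the comment \cite{Sadri} on Ref.~\cite{NewDef}, Campisi defends the entropy operator
\begin{equation}\label{eq:S}
\hat{\mathcal S}(t)\doteq\ln(\hat{\mathcal N}(t)+\eta),
\end{equation}
where $\hat{\mathcal N}$ labels the eigenstates $0,1,2,\dots$ by increasing energy and $\eta=1/2$. The choice $\eta=1$ is also in use \cite{Tasaki,Degenerate,Kobashi}, and we treat both. The defence rests on the fact \cite{Campisi08} that, in a unitary process, the change $\Delta S$ in the expectation of (\ref{eq:S}) is
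\begin{itemize}
\item[a)] \emph{non-negative} if the initial populations are decreasing, $p_0\ge p_1\ge\cdots$;
\item[b)] \emph{non-positive} if they are increasing.
\end{itemize}
This leaves two questions. How large is the increase in a)? And when can the ordering be dispensed with?

Consider the first question. Let $p'_k$ be the final populations, let $q_k$ be their decreasing rearrangement, and put
\begin{equation}
\mathcal W\doteq\tfrac12\sum_k|p_k-q_k| .
\end{equation}
Degeneracies are handled as in \cite{Degenerate}: the initial state is uniform within each level, and both $p'_k$ and the eigenvalues of (\ref{eq:S}) are averaged within each level. The best bound known to us that is independent of the number of levels is Kobashi's \cite{Kobashi}, namely $\Delta S\ge(\ln2)\mathcal W^2$ for $\eta=1$. We shall prove that
\begin{itemize}
\item[c)] for any finite-dimensional system, any unitary process and any decreasing initial populations,
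\begin{equation}\label{eq:quad}
\Delta S\ge\kappa\,\mathcal W^2,\quad
\kappa=\begin{cases}2,&\eta=1/2,\\ \frac34\ln6,&\eta=1,\end{cases}
\end{equation}
and \emph{neither constant can be increased}. Moreover, if $\mathcal W\ge1/2$,
\begin{equation}\label{eq:log}
\Delta S\ge\mathcal W\ln\frac1{e\eta(1-\mathcal W)}-h(\mathcal W),
\end{equation}
where $h(y)=-y\ln y-(1-y)\ln(1-y)$. This bound is attained up to $o(1)$ along a sequence with $\mathcal W\to1$.
\end{itemize}
Thus $\ln2\approx0.69$ is replaced by the optimal $\frac34\ln6\approx1.34$, and the least entropy production diverges as $\mathcal W\to1$.

The second question was posed in \cite{NewDef}, where the classical forced oscillator was shown to need no ordering. The same was asserted there for the quantum oscillator, but later numerical evidence showed small decreases \cite{Forced}. Seifert \cite{Seifert} found an increase for a sudden change of stiffness of a classical microcanonical isotropic oscillator. Results for general large systems \cite{Tasaki,Seifert,Chiba} control only the extensive part of the entropy.

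We give an exact quantum answer for all \emph{quadratic processes}. By this we mean that $\hat H(t)$ is any Hermitian polynomial of degree at most two in $d$ positions and momenta, with piecewise continuous coefficients, and that it is an isotropic oscillator at the initial and final times. The two oscillators may differ, and arbitrary forces, couplings and instabilities are allowed in between. Let $\hat N$ be the total number of quanta. We call a polynomially bounded function $f(\hat N)$, with values $f_n$, \emph{unconditional} if the change $\Delta f$ of its expectation is non-negative for every quadratic process and every initial energy eigenvector. By linearity the same then holds for every stationary state with finite expectation. With $\psi$ the digamma function, we shall prove that
\begin{itemize}
\item[d)] for every $d$ the volume entropy $\ln\Omega(\hat N)$ is \emph{unconditional}. Here $\Omega(n)=\binom{n+d}{d}$ counts the states up to and including level $n$ \cite{Dunkel}. The increase is strict unless the process causes no transitions between levels;
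\item[e)] for $d=1$, $f$ is unconditional \emph{if and only if} $n(f_n-f_{n-1})$, $n\ge1$, is non-negative and non-decreasing. The borderline function $\psi(\hat N+1)$ obeys
\begin{equation}\label{eq:Q}
\Delta\psi\ge\frac34\ln\frac{1+Q^*}{2},
\end{equation}
where $Q^*\ge1$ is Husimi's non-adiabaticity parameter \cite{Husimi}, and the constant $3/4$ is optimal;
\item[f)] for $c\ge0$, $\psi(\hat N+1+c)$ is unconditional in all dimensions \emph{if and only if} $c\ge c_*$, where $c_*\in(\frac23,\frac7{10})$ is the positive root of $2c^3+9c^2+5c=8$.
\end{itemize}
For $d=1$ the entropy in d) is (\ref{eq:S}) with $\eta=1$. For $d\ge2$ it uses the full count of states, not the level average of \cite{Degenerate}.

We begin with c). Put $s_k=\ln(k+\eta)$, so that $\Delta S=\sum_k(p'_k-p_k)s_k$. The vector $p'$, and hence $q$, is the image of $p$ under a doubly stochastic matrix \cite{Degenerate}. Since $s_k$ increases, $\Delta S\ge\sum_k(q_k-p_k)s_k$, and it is this sum that we bound. As is done with conjugate partitions \cite{Marshall}, define for $0<\lambda<p_0$
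\begin{equation*}
\nu(\lambda)=\#\{k:p_k>\lambda\},\quad
\nu'(\lambda)=\#\{k:q_k>\lambda\}.
\end{equation*}
Because $q_0\le p_0$, both are probability densities on $(0,p_0)$, and $\nu\ge1$. With $\Sigma(n)=\sum_{k<n}s_k$, the ordering of $p$ and $q$ gives
\begin{gather}
\sum_k(q_k-p_k)s_k=\int[\Sigma(\nu')-\Sigma(\nu)]\,d\lambda,\label{eq:layer}\\
\int|\nu'-\nu|\,d\lambda=2\mathcal W.\label{eq:TV}
\end{gather}
Furthermore, every non-decreasing sequence $\sigma_1,\sigma_2,\dots$ satisfies
\begin{equation}\label{eq:major}
\int\sigma_{\nu}\,(\nu'-\nu)\,d\lambda\ge0 .
\end{equation}
Indeed, $\sigma_{\nu(\lambda)}$ is a constant plus a non-negative combination of indicators of intervals $(0,y)$. The integral of $\nu'-\nu$ over such an interval is $\sum_k[\min(q_k,y)-\min(p_k,y)]$, which is non-negative by concavity and double stochasticity.

We need one inequality on the $s_k$. For integers $1\le u\le n$ and $v\ge1$, let $s^+_{n,v}$ be the mean of $s_n,\dots,s_{n+v-1}$, and let $s^-_{n,u}$ be the mean of $s_{n-u},\dots,s_{n-1}$. We claim that
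\begin{equation}\label{eq:G}
G\doteq s^+_{n,v}-s^-_{n,u}\ge\frac{\kappa\,uv}{n(u+v)} .
\end{equation}
In terms of $\delta_j=s_j-s_{j-1}$,
\begin{equation*}
G=\delta_n+\sum_{i=1}^{v-1}\Big(1-\frac iv\Big)\delta_{n+i}
+\sum_{i=1}^{u-1}\Big(1-\frac iu\Big)\delta_{n-i}.
\end{equation*}
Let $G_0$ be this expression with $1/j$ in place of $\delta_j$. The weights $1-i/v$ sum to $(v-1)/2$ and give $i$ the mean $(v+1)/3$. With $\epsilon=1/(3n)$, Jensen's inequality yields
\begin{equation*}
2nG_0\ge T\doteq2+\frac{v-1}{1+(v+1)\epsilon}+\frac{u-1}{1-(u+1)\epsilon}.
\end{equation*}
Multiplying $T-4uv/(u+v)$ by the positive number $(u+v)[1+(v+1)\epsilon][1-(u+1)\epsilon]$, we obtain
\begin{multline*}
(v-u-2uv\epsilon)^2\\
+2\epsilon^2[uv(u+v+2)-(u+v)(u+v+1)].
\end{multline*}
If $u,v\ge2$, the square bracket is positive because $uv\ge u+v$. Otherwise it equals $-2$. For $v=1$ the first term is at least $4\epsilon^2$, which suffices. For $u=1$ the whole expression is $(v-1)(1-2\epsilon)[v-1-2(v+1)\epsilon]$. Hence $G_0\ge2uv/[n(u+v)]$, except possibly when $n=u=1$ and $v=2,3,4$.

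Now $\delta_j\ge1/j$ for $\eta=1/2$, and $\delta_j\ge(\ln2)/j$ for $\eta=1$. Since $2\ln2>\frac34\ln6$, this proves (\ref{eq:G}) outside the three exceptions. In those cases $G(v+1)/v$ equals
\begin{align*}
&\tfrac34\ln15,\quad\tfrac49\ln105,\quad\tfrac5{16}\ln945&&(\eta=1/2),\\
&\tfrac34\ln6,\quad\tfrac49\ln24,\quad\tfrac5{16}\ln120&&(\eta=1).
\end{align*}
Each of these is at least $\kappa$, so (\ref{eq:G}) always holds.

Now choose
\begin{equation*}
\sigma_n=\inf_{v\ge1}\big[s^+_{n,v}-\kappa\mathcal W+\kappa\mathcal W^2n/v\big],
\end{equation*}
which is finite and non-decreasing in $n$. For all $n\ge1$ and $m\ge0$,
\begin{multline}\label{eq:point}
\Sigma(m)-\Sigma(n)-\sigma_n(m-n)\\
\ge\kappa\mathcal W|m-n|-\kappa\mathcal W^2n .
\end{multline}
For $m=n$ this is trivial, and for $m=n+v$ it follows from the definition of $\sigma_n$. For $m=n-u$ it requires $G+\kappa\mathcal W^2z\ge2\kappa\mathcal W$ for all $v$, where $z=n(u+v)/(uv)$. This holds because $G\ge\kappa/z$. Setting $n=\nu$ and $m=\nu'$ in (\ref{eq:point}), integrating, and using (\ref{eq:layer})--(\ref{eq:major}), we get $\Delta S\ge2\kappa\mathcal W^2-\kappa\mathcal W^2$, which is (\ref{eq:quad}).

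To see that the constants are optimal, take a non-degenerate spectrum. For $\eta=1$, spread the ground state evenly over the three lowest levels. Then $\mathcal W=2/3$ and $\Delta S=\frac13\ln6$, so equality holds. For $\eta=1/2$, populate the lowest $n$ levels equally and mix levels $n-1$ and $n$ evenly. Then $\mathcal W=1/(2n)$ and $\Delta S/\mathcal W^2=2n\delta_n\to2$.

To prove (\ref{eq:log}), let $\bar s_k=1+\int_0^1\ln(k+y)\,dy$, whose partial sums are $n\ln n$. The differences $\bar s_k-s_k$ increase from $-\ln\eta$ to $1$, because $\int_0^1dy/(k+y)\ge1/(k+\eta)$ for real $k>0$. Replacing $s_k$ by $\bar s_k$ therefore changes (\ref{eq:layer}) by at most $\mathcal W\ln(e\eta)$. Using (\ref{eq:major}) with $\sigma_n=\ln n$, we find
\begin{equation*}
\Delta S\ge\int\nu'\ln\frac{\nu'}{\nu}\,d\lambda-\mathcal W\ln(e\eta).
\end{equation*}
Let $y\ge\mathcal W$ be the $\nu'$-probability of the set $\{\nu'>\nu\}$. Its $\nu$-probability is $y-\mathcal W\le1-\mathcal W$. By the log-sum inequality the integral is at least $-y\ln(1-\mathcal W)-h(y)$. As $h$ decreases on $[\frac12,1]$, Eq.~(\ref{eq:log}) follows. Spreading the ground state evenly over the lowest $v$ levels gives $\mathcal W=1-1/v$ and $\Delta S=\ln[v/(e\eta)]+o(1)$. This completes the proof of c).

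We turn to d)--f). The classical calculation of \cite{NewDef} is an instance of Jensen's formula. We shall show that the subharmonicity behind that formula survives quantization.

Let $\hat a$ be the column of initial annihilation operators, and $\hat a^\dagger$ the column of their adjoints. In the Heisenberg picture the final annihilation operators are $U\hat a+V\hat a^\dagger+\beta$, with $UU^\dagger-VV^\dagger=1$ and $UV^T=VU^T$. Put $Z=-U^{-1}V$ and $\alpha=-U^{-1}\beta$. Then $Z=Z^T$ and $1-ZZ^\dagger=(U^\dagger U)^{-1}>0$, and the final number operator is
\begin{gather*}
\hat N(\alpha,Z)=\sum_{jk}\hat v_j^\dagger\,[(1-ZZ^\dagger)^{-1}]_{jk}\,\hat v_k,\\
\hat v=\hat a-Z\hat a^\dagger-\alpha .
\end{gather*}
The pairs $(\alpha,Z)$ with $Z=Z^T$ and $\|Z\|<1$ form the Siegel--Jacobi domain, familiar from the theory of squeezed states \cite{Folland,Berceanu}. Each pair is realized by a sudden quench, and the origin corresponds to processes without transitions. For a normalized Schwartz vector $\phi$ define
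\begin{equation}
F_\phi(\alpha,Z)=\langle\phi|f(\hat N(\alpha,Z))|\phi\rangle .
\end{equation}
This function is smooth, because affine canonical transformations are implemented by Gaussian unitaries, which act smoothly on Schwartz space \cite{Folland}.

Let $\phi$ be an eigenvector of $\hat N$. Conjugation by $e^{i\theta\hat N}$ maps $\hat N(\alpha,Z)$ to $\hat N(e^{i\theta}\alpha,e^{2i\theta}Z)$. Therefore
\begin{equation}\label{eq:chi}
\chi(w)=F_\phi(w\alpha,w^2Z),\qquad|w|\le1,
\end{equation}
depends only on $|w|$, and $\Delta f=\chi(1)-\chi(0)$. Suppose that $F_\phi$ is plurisubharmonic, that is, its complex Hessian is non-negative. Then $\chi$ is subharmonic, and the mean value inequality gives $\Delta f\ge0$. The inequality is strict if $\partial_w\partial_{\bar w}\chi>0$ somewhere in the disc.

It suffices to check the Hessian at the origin, provided we do so for all Schwartz vectors. Indeed, let $\hat G$ be a Gaussian unitary with $\hat G^\dagger\hat a\hat G=U_1\hat a+V_1\hat a^\dagger+\beta_1$. Substitution in $\hat v$ gives $F_\phi(\alpha,Z)=F_{\hat G^\dagger\phi}(\alpha',Z')$, where
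\begin{equation}\label{eq:mobius}
\begin{split}
Z'&=(U_1-Z\bar V_1)^{-1}(Z\bar U_1-V_1),\\
\alpha'&=(U_1-Z\bar V_1)^{-1}(\alpha+Z\bar\beta_1-\beta_1).
\end{split}
\end{equation}
These maps are biholomorphic, and they can send any point to the origin.

Let now $(\alpha,Z)$ denote a tangent vector at the origin. Define
\begin{equation*}
A=\sum_j\alpha_j\hat a_j^\dagger,\qquad
B=\frac12\sum_{jk}Z_{jk}\hat a_j^\dagger\hat a_k^\dagger,
\end{equation*}
and put $K_A=wA-\bar wA^\dagger$, $K_B=wB-\bar wB^\dagger$. Conjugation by $e^{K_B}e^{K_A}$ takes $\hat N$ to the number operator with parameters $(w\alpha,wZ)+O(|w|^3)$. The second-order part of the conjugated $f=f(\hat N)$ is
\begin{equation*}
\tfrac12[K_A,[K_A,f]]+\tfrac12[K_B,[K_B,f]]+[K_B,[K_A,f]].
\end{equation*}
The complex Hessian $\mathcal L$ is the coefficient of $|w|^2$ in its expectation. Write $\phi_n$ for the component of $\phi$ in level $n$, and from now on let $\delta_n=f_n-f_{n-1}$. Expanding the commutators gives
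\begin{equation}\label{eq:L}
\mathcal L=\sum_{n\ge0}\big(L^A_n+L^B_n+2\,\mathrm{Re}\,L^{AB}_n\big),
\end{equation}
where
\begin{align*}
L^A_n&=\delta_{n+1}\|A\phi_n\|^2-\delta_n\|A^\dagger\phi_n\|^2,\\
L^B_n&=(\delta_{n+1}+\delta_{n+2})\|B\phi_n\|^2\\
&\qquad-(\delta_n+\delta_{n-1})\|B^\dagger\phi_n\|^2,\\
L^{AB}_n&=\langle\phi_{n+1}|\delta_{n+2}A^\dagger B-\delta_nBA^\dagger|\phi_n\rangle .
\end{align*}
The values of $\delta_0$ and $\delta_{-1}$ are immaterial, since they multiply zero.

We also need a comparison between different functions. Suppose that $g_n=(n+c)\delta_n$, $n\ge1$, is non-negative and non-decreasing. Summing $g_k/(k+c)$ between $n$ and $m$ gives, for all $m,n\ge0$,
\begin{equation}\label{eq:compare}
f_m-f_n\ge g_{n+1}[\psi(m+1+c)-\psi(n+1+c)].
\end{equation}
Thus $f$ is unconditional whenever $\psi(\hat N+1+c)$ is.

To prove e), take $d=1$ and $f_n=\psi(n+1)$, so that $\delta_n=1/n$. Then $L^A_n$ and $L^{AB}_n$ vanish for $n\ge1$. The term $L^B_n$ equals $|Z|^2\|\phi_n\|^2$ times $\frac34$, $\frac54$ or $1$, for $n=0$, $n=1$ or $n\ge2$ respectively. Treating the $\phi_n$ as Fock amplitudes, we find
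\begin{equation}\label{eq:L1}
\mathcal L=\big|\bar\alpha\phi_0+\tfrac12\bar Z\phi_1\big|^2
+|Z|^2\big(1-\tfrac14|\phi_0|^2\big),
\end{equation}
which is at least $\frac34|Z|^2$. The map $Z\mapsto Z'$ in (\ref{eq:mobius}) preserves $|dZ|^2/(1-|Z|^2)^2$, and this is the complex Hessian of $-\ln(1-|Z|^2)$. Hence $F_\phi+\frac34\ln(1-|Z|^2)$ is plurisubharmonic. Restricting it to the disc (\ref{eq:chi}) gives $\Delta\psi\ge-\frac34\ln(1-|Z|^2)$. This is (\ref{eq:Q}), because $Q^*=|U|^2+|V|^2$. By (\ref{eq:L1}), the bound is attained to leading order by the ground state with $\alpha=0$ and $Z\to0$.

Sufficiency in e) now follows from (\ref{eq:compare}) with $c=0$. For necessity, apply a weak force to level $n$. Equation (\ref{eq:L}) gives $\Delta f=|\alpha|^2(g_{n+1}-g_n)+O(|\alpha|^3)$, with $g_n=n\delta_n$ and $g_0=0$. This proves e).

To prove f), let $d$ be arbitrary and $c\ge c_*$. Write $x=n+c$ and $\delta_n=1/x$. On $d$-tuples $\xi=(\xi^j)$ of vectors in level $n$ define $J\xi=\sum_j\hat a_j^\dagger\xi^j$. Since $JJ^\dagger=n+1$, the form
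\begin{equation*}
(\xi,\zeta)=(n+1)\sum_j\langle\xi^j|\zeta^j\rangle-\langle J\xi|J\zeta\rangle
\end{equation*}
is positive semidefinite. Consider the tuples $\xi_n^j=\alpha_j\phi_n$, in level $n$, and $\zeta_n^j=(Z\hat a^\dagger)_j\phi_n$, in level $n+1$. They satisfy $J\xi_n=A\phi_n$ and $J\zeta_n=2B\phi_n$. Introduce
\begin{align*}
\mu_n&=|\alpha|^2\|\phi_n\|^2,&t_n&=\mathrm{Tr}(ZZ^\dagger)\|\phi_n\|^2,\\
P_n&=\|B\phi_n\|^2,&m_n&=\textstyle\sum_j\|(\bar Z\hat a)_j\phi_n\|^2,\\
r_n&=(\zeta_n,\zeta_n),&k_n&=\langle\phi_{n+1}|[A^\dagger,B]|\phi_n\rangle .
\end{align*}
The canonical commutation relations give
\begin{equation}\label{eq:ccr}
\begin{split}
P_n&=\|B^\dagger\phi_n\|^2+t_n/2+m_n,\\
r_n&=(n+2)(t_n+m_n)-4P_n,
\end{split}
\end{equation}
and also
\begin{equation*}
L^A_n=\frac{c\mu_n+(\xi_n,\xi_n)}{x(x+1)},\quad
L^{AB}_n=\frac{ck_n+(\xi_{n+1},\zeta_n)}{x(x+2)} .
\end{equation*}
We apply the Cauchy--Schwarz inequality separately to the two parts of $L_n^{AB}$. Since $k_n=\sum_j\langle(\bar Z\hat a)_j\phi_{n+1}|\bar\alpha_j\phi_n\rangle$, we have $2|k_n|\le\mu_n+m_{n+1}$. For the other part,
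\begin{equation*}
\frac{2|(\xi_{n+1},\zeta_n)|}{x(x+2)}\le
\frac{(\xi_{n+1},\xi_{n+1})}{(x+1)(x+2)}+\frac{(x+1)r_n}{x^2(x+2)} .
\end{equation*}
The first term on the right is absorbed by $L^A_{n+1}$. Collecting the remaining terms level by level,
\begin{gather}
\mathcal L\ge\sum_{n\ge0}\Big[\frac{c\mu_n}{x(x+1)(x+2)}+R_n\Big],\label{eq:LR}\\
R_n=L^B_n-\frac{(x+1)r_n}{x^2(x+2)}-\frac{c\,m_n}{x^2-1},\nonumber
\end{gather}
where the last term is absent for $n=0$.

It remains to show that $R_n\ge0$. For $n=0$ we have $r_0=0$ and $R_0=(\delta_1+\delta_2)t_0/2$. For $n=1$, Eq.~(\ref{eq:ccr}) gives $t_1=r_1+m_1$ and $2P_1=r_1+3m_1$, so that
\begin{equation*}
R_1=\frac{(2x+1)(x^2-2)\,r_1+x^2(4x+5)\,m_1}{2x^2(x+1)(x+2)} .
\end{equation*}
Both coefficients are positive, as $x>5/3$. For $n\ge2$, Eq.~(\ref{eq:ccr}) gives
\begin{equation*}
\|B^\dagger\phi_n\|^2=\frac{nP_n-r_n/2}{n+2}-\frac{m_n}2 .
\end{equation*}
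With $\ell=(2x-1)/[2x(x-1)]$ we then obtain
\begin{multline}\label{eq:R}
R_n=\frac{\Gamma_nP_n}{n+2}+\Big[\ell-\frac c{x^2-1}\Big]m_n\\
+\Big[\frac\ell{n+2}-\frac{x+1}{x^2(x+2)}\Big]r_n,
\end{multline}
where
\begin{equation*}
\Gamma_n=\frac{2c}{x(x+2)}-\frac{2(1-c)}{x^2-1}.
\end{equation*}
The first bracket in (\ref{eq:R}) is positive because $\ell>1/x$ and $c<x-1$. The second is positive because $n+2\le x+\frac32$ and
\begin{equation*}
(2x-1)x(x+2)-(x^2-1)(2x+3)=3 .
\end{equation*}
Finally, the quantity
\begin{equation*}
\frac{x^2-1}2\,\Gamma_n=c\Big(1-\frac1x\Big)\Big(1-\frac1{x+2}\Big)+c-1
\end{equation*}
increases with both $n$ and $c$. At $n=2$ it has the sign of $2c^3+9c^2+5c-8$. Hence $\mathcal L\ge0$, and $\psi(\hat N+1+c)$ is unconditional. If $c>c_*$, each $R_n$ is at least a positive multiple of $t_n$, so (\ref{eq:LR}) shows that $\mathcal L>0$ for every non-zero tangent vector.

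Conversely, let $0\le c<c_*$, so that $\Gamma_2<0$. Take the direction $\alpha=0$, $Z=1$, and the level-two state $\phi\propto B|0\rangle$. Then $\|B^\dagger\phi\|^2=d/2$ and $P_2=d+2$, whence $\mathcal L=d\,\Gamma_2/4+2(\delta_3+\delta_4)$. This is negative for large $d$, so a weak squeezing lowers the expectation. This proves f).

We can now deduce d). For $f_n=\ln\Omega(n)$ we have $\delta_n=\int_0^ddy/(n+y)$, and therefore
\begin{equation}\label{eq:g}
g_{n+1}-g_n=\int_0^d\frac{(y-c)\,dy}{(n+y)(n+1+y)} .
\end{equation}
For $d=1$ choose $c=0$. Then (\ref{eq:g}) is positive, and (\ref{eq:compare}) reduces the claim to $\Delta\psi>0$. If $Z\ne0$ this follows from (\ref{eq:Q}). If $Z=0$ and $\alpha\ne0$, Eq.~(\ref{eq:L1}) gives $\partial_w\partial_{\bar w}\chi=|\alpha|^2|\langle w\alpha|n\rangle|^2$, with $|w\alpha\rangle$ a coherent state. This is positive for $w\ne0$.

For $d\ge2$ choose $c=7/10>c_*$. The ratio
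\begin{equation*}
\rho(y)=\frac{(1+y)(2+y)}{(n+y)(n+1+y)}
\end{equation*}
is non-decreasing in $y$, so $(y-c)\rho(y)\ge(y-c)\rho(c)$. Hence
\begin{align*}
g_{n+1}-g_n&\ge\rho(c)\int_0^2\frac{(y-c)\,dy}{(1+y)(2+y)}\\
&=\frac{\rho(c)}{10}\ln\frac{2^{27}}{3^{17}}>0 .
\end{align*}
Equation (\ref{eq:compare}) and the strict positivity of $\mathcal L$ complete the proof of d).

None of the restrictions in d) can simply be dropped. A general unitary can exchange two levels. If the oscillator has unequal frequencies, a quadratic process can move a quantum from a faster mode to a slower one, which lowers the count of states. In a finite non-degenerate spectrum, the absence of any decrease forces the top level to stay in place, then the next one, and so on. There the decrease noted in \cite{Sadri} occurs for some eigenstate in every process that causes transitions.

Statement e) also explains the small decreases seen in \cite{Forced}. The function $\ln(n+\frac12)$ fails the criterion, since $\ln3>2\ln\frac53$. However, $\psi(n+1)-\ln(n+\frac12)$ decreases from $\ln2-\gamma$ to zero, $\gamma$ being Euler's constant. So for $d=1$ the original entropy of \cite{NewDef} obeys
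\begin{equation}
\Delta S\ge\frac34\ln\frac{1+Q^*}2-(\ln2-\gamma)
\end{equation}
for every stationary state. No quadratic process can lower it by more than $0.116$.

Let us finally return to the two-step laser cycle of \cite{Reply}, where only the sign of the overall balance was established. Suppose that the spectrum is finite and non-degenerate, and that the system dephases after pumping. The emission step can then regain at most $\sum_k(p'_k-q_k)s_k$. Our proof of c) bounds the remainder, $\sum_k(q_k-p_k)s_k$. At least $\kappa\mathcal W^2$ of the entropy spent in pumping is therefore never recovered.

For an oscillator under quadratic driving there is no need to count the preparation at all. This was known for Thomson's formulation \cite{Husimi,Brown}, and d) establishes it for that of Clausius. In particular, if the energy is measured between successive quadratic processes, the mean volume entropy is non-decreasing at \emph{every} step, whatever inversions arise along the way.

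\end{document}
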